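# Invariance principle, self-regulating multifractional processes and the emergence of long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an invariance principle for random walks in $\mathbb R^d$ whose Hurst index is a function $h$ of their current position. The function $h$ takes its values in $(0,1)$ and the noise need not be Gaussian. In the limit, the walk crosses the region $\{h<1/2\}$ instantaneously along a gradient line of $h$. It then either freezes at a local maximum of $h$, or remains in $\{h\ge 1/2\}$ and converges to a universal process. The Hölder exponent of this process is, at every time, the value of $h$ at its position. The process leaves the surface $\{h=1/2\}$ like a Bessel process, whose dimension is $3/2$ for all fractional ARIMA models.

**Résumé.** Nous démontrons un principe d'invariance pour des marches aléatoires dont l'indice de Hurst est une fonction $h$ de la position. À la limite, la marche traverse instantanément la région $\{h<1/2\}$, puis se fige en un maximum local de $h$ ou converge vers un processus universel confiné dans $\{h\ge1/2\}$.

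*AMS subject classifications.* 60F17; 60G22; 60L20

*Keywords:* Invariance principle; Long-range dependence; Multifractional process; Self-regulating process; Reflection

## 1. Introduction

Fractional Brownian motion is a standard model for anomalous diffusion. Its increments are long-range dependent if its index $H$ is larger than $1/2$, and antipersistent if $H<1/2$. Its use is justified by the invariance principle [9]: it is the limit of the sums $N^{-H}\sum_{n\le Nt}X_n$ for a large class of stationary sequences.

In a heterogeneous medium the index is not constant. Cohen and Marty [7] considered a family of Gaussian sequences $\{X_n(H)\}_n$ indexed by $H$, and a function $h$ of time with values in $(1/2,1)$. They proved that
$$\sum_{n\le Nt}N^{-h(n/N)}X_n(h(n/N))$$
converges to a multifractional Gaussian process. This was extended to limits in higher Wiener chaoses [19] and applied to waves in random media [20]. Limit theorems with a random, time-dependent index are given in [5]. In these results the index is prescribed from outside.

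However, a particle in a heterogeneous medium feels the index of the place where it is. The corresponding walk is
$$Y^N_0=y\in\mathbb R^d,\qquad Y^N_n=Y^N_{n-1}+N^{-h(Y^N_{n-1})}X_n\big(h(Y^N_{n-1})\big).\tag{1}$$
Processes whose regularity is a function of their value are called self-regulating. They have been constructed by Barrière, Echelard and Lévy Véhel [4], and related Volterra equations are studied in [14]. To our knowledge, no invariance principle is known for (1).

The purpose of this paper is to find the limit of (1), in any dimension and without the restriction $h>1/2$. Let $W(t,H)$ be the limit of the partial sums with frozen index. One expects the limit of (1) to solve
$$dY_t=W(dt,h(Y_t)).\tag{2}$$
This is true if $\inf h>1/2$. Otherwise the feedback has three effects.

- Antipersistent motion does not survive. In $\{h<1/2\}$ the walk climbs the gradient of $h$ in a vanishing time. Unless it is trapped at a critical point, it reaches the long-range dependent region.
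- The surface $\{h=1/2\}$ becomes a wall, although (1) contains no constraint and no drift. Behind this wall the walk converges to a self-regulating process which depends on the noise only through $W$.
- The limit leaves the wall like a Bessel process, whose dimension measures the time asymmetry of the noise. It is $1$ for harmonizable fractional white noise and $3/2$ for fractional ARIMA models. Yet, for each fixed $H$, these noises have the same limit up to a constant.

The first effect comes from a second-order term, of the kind that makes the Euler scheme diverge for a constant index $H<1/2$ (see [18]). We control it with the discrete rough path method of Davie [8], in the flow form of Bailleul [3]; see also [17].

The main difficulty is the wall. It sits exactly where Young integration breaks down, and the drift it creates may blow up there. Reflected rough equations have solutions [1], and in dimension one uniqueness and penalization are understood [10, 22]. In higher dimensions uniqueness can fail [13]. We prove it for our limit equation by showing that the times spent near the wall form a thin set.

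Section 2 contains the assumptions and the case $\inf h>1/2$. The main result is proved in Section 3. Section 4 describes the regularity, local self-similarity and boundary behavior of the limit. Examples are given in Section 5, and two technical lemmas are proved in the Appendix.

*Notation*

- The time horizon $T$ is arbitrary. A sequence indexed by $n$ is identified with its linear interpolation at the times $n/N$.
- We write $\|f\|_k=\max_{j\le k}\sup|D^jf|$. A dot denotes differentiation in $H$.
- Increments are written $K_{s,t}=K_t-K_s$ and $W_{s,t}(H)=W(t,H)-W(s,H)$.
- The positive constants $c$ and $C$ may change from line to line.

## 2. Some preliminaries on multifractional noises

### 2.1. Assumptions

Let $I=[a,b]$ with $0<a<1/2<b<1$. Let $\{X_n\}_{n\in\mathbb Z}$ be a strictly stationary sequence of centered, smooth random functions from $I$ to $\mathbb R^d$. Its $d$ coordinate fields are independent copies of the first one, $X^1$. Put
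$$S_n(H)=\sum_{j=1}^nX_j(H),\qquad P_n(H_1,H_2)=\sum_{1\le i<j\le n}X_j(H_1)\otimes X_i(H_2),$$
$$v(H)=\mathbb E[X^1_0(H)^2],\qquad \rho_k(H)=\mathbb E\big[\dot X^1_k(H)X^1_0(H)-X^1_k(H)\dot X^1_0(H)\big].$$

- **Assumption (i)** The finite-dimensional distributions of $N^{-H}S_{\lfloor Nt\rfloor}(H)$ converge to those of a centered Gaussian field $W(t,H)$, and $W(1,H)$ is nondegenerate for each $H$.
- **Assumption (ii)** For all $j$ and $p$, $\ \sup_{n,H}\|\partial_H^j(n^{-H}S_n(H))\|_{L^p}<\infty$.
- **Assumption (iii)** For all $j,l,p$, uniformly in $n$ and $H_1=H_2=H$,
$$\big\|\partial_1^j\partial_2^l\big(n^{-H_1-H_2}(P_n-\mathbb EP_n)\big)\big\|_{L^p}\le Cn^{(2/3-2H)_+}.$$
- **Assumption (iv)** We have $v>0$. There are $\nu>0$ and a smooth function $A$ such that $\|k^{2-2H}\rho_k-A\|_j=O(k^{-\nu})$ for every $j$. Moreover $\kappa:=A(1/2)/4\ge0$.

In Section 5 these assumptions are reduced to covariance conditions, and checked for the two models of [7].

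Let $W^N$ interpolate $N^{-H}S_n(H)$. By (i), (ii), the Sobolev embedding and Kolmogorov's criterion, $W^N\to W$ in distribution in $C([0,T];C^k(I))$ for every $k$. The field $W$ has stationary increments in $t$, and $\{W(ct,H)\}_{t,H}$ has the law of $\{c^HW(t,H)\}_{t,H}$. Thus each $W(\cdot,H)$ is a fractional Brownian motion. In particular $B=W(\cdot,1/2)$ is a Brownian motion. We denote its covariance at time $1$ by $\sigma^2\mathrm{Id}$.

### 2.2. The hidden drift

Define a smooth function $A_1$ by
$$\frac{A(H)}{2(2H-1)}=\frac{\kappa}{H-1/2}+A_1(H),$$
and set
$$\beta_N(H)=\frac12N^{1-2H}\Big(v\log N-\frac{\dot v}2+\sum_{k=1}^N\rho_k\Big)+1-A_1,\qquad g(x)=1+\frac\kappa x.$$
We shall see that (1) contains the drift $\beta_N(h)\nabla h$. The bounded term $1-A_1$ is included only to simplify its limit.

**Lemma 1.** *We have $\|\beta_N\|_0=o(N)$, and $\beta_N\ge0$ for large $N$. For each $\varepsilon>0$:*

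- *$\beta_N(H)\to g(H-1/2)$ uniformly for $H\ge1/2+\varepsilon$;*
- *$\beta_N(H)\sim\frac12v(H)N^{1-2H}\log N$ uniformly for $H\le1/2-\varepsilon$.*

**Proof.** Assumption (iv) gives $|\beta_N|\le CN^{(1-2H)_+}\log N$. It also gives $N^{1-2H}\sum_{k\le N}\rho_k\to A/(2H-1)$ uniformly for $H\ge1/2+\varepsilon$, which proves the first limit.

For $H\le1/2+\nu/4$ we have $\sum_{k\le N}\rho_k=A\int_1^Nx^{2H-2}dx+O(1)$. Hence, uniformly in this range,
$$\beta_N(H)=\frac12N^{1-2H}\big(v\log N+O(1)\big)+2\kappa\int_{1/N}^1x^{2H-2}dx+1.$$
The other assertions follow. $\square$

Let $\zeta_n(H)=N^{-H}X_n(H)$. For $0\le m<n\le(T+1)N$ with $\tau:=(n-m)/N\le1$, put
$$w_{m,n}=\sum_{m<j\le n}\zeta_j,\qquad \mathbf w_{m,n}=\sum_{m<i<j\le n}\dot\zeta_j\otimes\zeta_i-\tau\beta_N\,\mathrm{Id}.$$
These functions of $H$ satisfy Chen's relation
$$\mathbf w_{m,n}=\mathbf w_{m,k}+\mathbf w_{k,n}+\dot w_{k,n}\otimes w_{m,k}.\tag{3}$$

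**Lemma 2.** *Let $1/3<\alpha<1/2$, $\eta>0$, $H_0<b$ and $\Lambda=N^{(\alpha+\eta-H_0)_+}$. There is a tight sequence of random variables $M_N$ such that, for all $m,n$ as above,*
$$\|w_{m,n}\|_4\le M_N\Lambda\tau^\alpha,\qquad\|\mathbf w_{m,n}\|_3\le(M_N\Lambda\tau^\alpha)^2,$$
*the norms being taken on $I\cap[H_0,1)$. The first bound also holds for $1/2\le\alpha<1$.*

**Proof.** Let $\ell=n-m$ and $H\ge H_0$. We first bound the $L^p$ norm of each derivative at $H$. Write $N^{-H}=\tau^H\ell^{-H}$, and note that differentiating $\tau^H$ only produces powers of $\log\tau$.

By (ii), the derivatives of $w_{m,n}$ are $O(\tau^{H-\eta})$. This is $O(\Lambda\tau^\alpha)$ since $1/N\le\tau\le1$. By (iii), those of $\mathbf w_{m,n}-\mathbb E\mathbf w_{m,n}$ are $O(\tau^{2H-2\eta}\ell^{(2/3-2H)_+})$. This is $O(\Lambda^2\tau^{2\alpha})$ since $\alpha>1/3$.

The mean $\mathbb E\mathbf w_{m,n}$ is a multiple of the identity. For one coordinate,
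$$\sum_{i<j}\dot\zeta_j\zeta_i=\frac12w\dot w-\frac14\partial_H\sum_j\zeta_j^2+\frac12N^{-2H}\sum_{i<j}(\dot X_jX_i-X_j\dot X_i).$$
The multiple is therefore
$$\frac12\mathbb E[w^1_{m,n}\dot w^1_{m,n}]-\tau(1-A_1)-\frac1{2N}\sum_{k=1}^N\min\Big(\frac kN,\tau\Big)\Big(\frac kN\Big)^{2H-2}k^{2-2H}\rho_k .$$
The first two terms satisfy the required bound. In the third, use (iv) and $\min(x,\tau)\le\tau^{2\alpha}x^{1-2\alpha}$. Its derivatives are at most
$$C\tau^{2\alpha}N^{-1}\sum_{k\le N}(k/N)^{2(H-\alpha-\eta)}(k/N)^{\eta-1}\le C\Lambda^2\tau^{2\alpha}.$$

The Sobolev embedding turns these estimates into bounds on all moments of the $C^k$ norms. Apply them with $\alpha$ slightly increased and $\alpha+\eta$ unchanged. The lemma then follows from (3) and Kolmogorov's criterion for rough paths [12, Theorem 3.1], whose dyadic chaining applies unchanged on a grid. $\square$

### 2.3. Hurst functions above 1/2

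Let $x$ be a path with values in $I\cap(1/2,1)$ which is Hölder of order larger than $1/2$. The Young integral $\int W(ds,x_s)$ is the limit of the sums $\sum W_{t_i,t_{i+1}}(x_{t_i})$; see [15]. Solutions of Young equations are understood to be Hölder of some order larger than $1/2$.

**Theorem 1.** *Assume* (i) *and* (ii). *Let $h:\mathbb R_+\times\mathbb R^d\to I$ be smooth with bounded derivatives and $\inf h>1/2$. Let $f$ be a bounded Lipschitz vector field. Then the walk*
$$Y_0=y,\qquad Y_n=Y_{n-1}+\zeta_n(h(n/N,Y_{n-1}))+N^{-1}f(Y_{n-1})$$
*converges in distribution in $C([0,T])$ to the unique solution of*
$$Y_t=y+\int_0^tW(ds,h(s,Y_s))+\int_0^tf(Y_s)\,ds.$$
*The convergence holds jointly with $W^N$ and for finitely many such walks.*

**Proof.** Apply the first bound of Lemma 2 with $1/2<\alpha<\alpha+\eta=H_0<\inf h$, so that $\Lambda=1$. Along a subsequence, Skorokhod's representation lets us assume that $(W^N,M_N)$ converges almost surely.

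Put $\Xi_{m,n}=w_{m,n}(h((m+1)/N,Y_m))$, and let $[Y]$ be the discrete $\alpha$-Hölder seminorm of the walk between the indices $m$ and $n$. Then
$$|\Xi_{m,n}-\Xi_{m,k}-\Xi_{k,n}|\le C(1+[Y])\tau^{2\alpha}.$$
As $2\alpha>1$, Young's argument of removing points one at a time gives
$$\Big|\sum_{m<j\le n}\Xi_{j-1,j}-\Xi_{m,n}\Big|\le C(1+[Y])\tau^{2\alpha}.\tag{4}$$
Hence $[Y]\le C+C(1+[Y])\tau^\alpha$. This bounds $[Y]$ on short intervals, and so on $[0,T]$. Applying (4) on a fixed partition and then refining it, we see that every limit point solves the equation.

The difference of two solutions solves a homogeneous linear Young equation with zero initial value, so it vanishes. Thus the walks converge pathwise. $\square$

When $h$ depends only on time, $y=0$ and $f=0$, the limit is $W(t,h(t))-\int_0^th'(s)\dot W(s,h(s))\,ds$. This is the process of [7, Theorem 5].

## 3. The main result

From now on $h:\mathbb R^d\to I$ is smooth with bounded derivatives. Put
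$$u=h-1/2,\qquad D=\{u>0\}.$$
We assume that $\nabla h\ne0$ on $\{u=0\}$, and that $|u|$ is bounded away from zero outside a compact set.

The limit will be built from Young equations. For $y\in\overline D$ and small $\delta>0$, choose points $y_\delta\to y$ with $u(y_\delta)\ge\delta$. Choose $h_\delta$ satisfying the assumptions of Theorem 1 and equal to $h$ on $\{u\ge\delta/2\}$. Let $\gamma_\delta(x)=\delta^{-5}(2\delta-x)_+$, and let $Y^{y,\delta}$ solve
$$Y_t=y_\delta+\int_0^tW(ds,h_\delta(Y_s))+\int_0^t\gamma_\delta(u(Y_s))\nabla h(Y_s)\,ds.\tag{5}$$
This is (2) with a repulsion in a thin layer along $\partial D$.

The gradient line from $y$ is the solution of $x'(s)=\nabla h(x(s))$ with $x(0)=y$.

**Theorem 2.** *Under Assumptions* (i)–(iv), *the walk* (1) *behaves as follows.*

**(a)** *Let $h(y)\ge1/2$. As $\delta\to0$, $Y^{y,\delta}$ converges in probability in $C([0,T])$ to a process $Y^y$ with values in $\overline D$. As $N\to\infty$, $(W^N,Y^N)$ converges in distribution to $(W,Y^y)$ for the uniform topology on $[0,T]$.*

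**(b)** *Let $h(y)<1/2$, and suppose that the gradient line from $y$ reaches $\partial D$ at a point $y^*$. Then $Y^N$ converges in distribution to $Y^{y^*}$ in $C([t_0,T])$, for every $t_0>0$.*

**(c)** *Suppose that the gradient line from $y$ converges to a nondegenerate local maximum $y^*$ with $h(y^*)<1/2$. Then $Y^N\to y^*$ in probability, uniformly on $[t_0,T]$, for every $t_0>0$.*

By (a), $Y^y$ is a function of $W$ and does not depend on the choices made in (5). If $\{h\le1/2\}$ is compact and the critical points in it are nondegenerate, the three cases cover almost every $y$. Indeed, the stable manifolds of the other critical points have measure zero.

The proof occupies the rest of this section.

### 3.1. A local expansion

We consider the more general recursion
$$Y_n=Y_{n-1}+\zeta_n(h(Y_{n-1}))+N^{-1}\gamma(U_{n-1})\nabla h(Y_{n-1}),\qquad U_n=u(Y_n),\tag{6}$$
where $\gamma\ge0$. Define a sequence $K$ by
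$$K_{n-1,n}=N^{-1}\big(\beta_N(h(Y_{n-1}))+\gamma(U_{n-1})\big).$$
It is nondecreasing for large $N$, by Lemma 1.

Fix the parameters of Lemma 2 and some $H_1\in(H_0,b)$. Let $\tilde h$ be a smooth function of $h$, with values in $I\cap[H_0,1)$, which equals $h$ when $h\ge H_1$. Put
$$V_{m,n}=w_{m,n}(\tilde h),\qquad\mathbf V_{m,n}=\mathbf w_{m,n}(\tilde h)\nabla\tilde h,$$
$$G_n=\mathrm{id}+V_{n-1,n}+\mathbf V_{n-1,n},\qquad\varphi_{m,n}=G_n\circ\dots\circ G_{m+1}.$$
Let $\omega=CM_N\Lambda\tau^\alpha$. By (3), Lemma 2 and Lemma 6 in the Appendix, whenever $\omega$ is small enough,
$$\|\varphi_{m,n}-\mathrm{id}-V_{m,n}\|_2\le2\omega^2,\qquad\|\varphi_{m,n}-\mathrm{id}\|_2\le2\omega\le1/2.\tag{7}$$

As long as $h(Y_{j-1})\ge H_1$, the recursion (6) reads
$$Y_j=G_j(Y_{j-1})+K_{j-1,j}\nabla h(Y_{j-1}).\tag{8}$$
By telescoping,
$$Y_n-\varphi_{m,n}(Y_m)=\sum_{m<j\le n}\Big[\varphi_{j,n}(Y_j)-\varphi_{j,n}\big(Y_j-K_{j-1,j}\nabla h(Y_{j-1})\big)\Big].$$
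With (7), this gives first $|Y_n-Y_m|\le C(\omega+K_{m,n})$, and then
$$Y_n-Y_m=w_{m,n}(h(Y_m))+K_{m,n}\nabla h(Y_m)+O\big((\omega+K_{m,n})^2\big).\tag{9}$$
By Taylor's formula,
$$U_n-U_m=\nabla h(Y_m)\cdot w_{m,n}(h(Y_m))+|\nabla h(Y_m)|^2K_{m,n}+O\big((\omega+K_{m,n})^2\big).\tag{10}$$

### 3.2. The antipersistent region

In this subsection $\gamma=0$.

**Lemma 3.** *Let $\mathcal K$ be a compact subset of $\{h<1/2\}$. There is a sequence $\varepsilon_N\to0$ for which the following holds with probability tending to one. For each $m\le TN$ with $Y_m\in\mathcal K$, there is $n>m$ such that*
$$K_{m,n}\le\varepsilon_N,\qquad (n-m)/N\le\varepsilon_NK_{m,n},\qquad\max_{m\le j\le n}|Y_j-Y_m|\le\varepsilon_N,$$
$$|Y_n-Y_m-K_{m,n}\nabla h(Y_m)|\le\varepsilon_NK_{m,n}.$$

**Proof.** By compactness it suffices to treat a small neighborhood of one point $x$. Let $H=h(x)$. Choose $\max(H,1/3)<\alpha<1/2$ and put $\theta=(1-2\alpha)H$. Take $\eta>0$ with $5\eta<\alpha\theta$ and $2\eta<1-2H$. We use Section 3.1 with $H_0=H-2\eta$ and $H_1=H-\eta$, on windows of length
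$$n-m=\lfloor N^{2H-\theta}\rfloor.$$
On such a window, $\omega\le CM_NN^{-\theta-\alpha\theta+3\eta}$.

As long as $|h(Y_{j-1})-H|\le\eta$, Lemma 1 gives
$$N^{-2H-2\eta}\le K_{j-1,j}\le N^{-2H+3\eta}.$$
If $|h(Y_m)-H|\le\eta/2$, then (9) and induction on $j$ show that this condition persists throughout the window. Therefore
$$\tfrac12N^{-\theta-2\eta}\le K_{m,n}\le N^{-\theta+3\eta}.$$
So $K_{m,n}$, $\omega/K_{m,n}$ and $(n-m)/(NK_{m,n})$ tend to zero in probability, uniformly in $m$. Now apply (9). $\square$

The lemma has two consequences. Both use the fact that, by (ii), the largest step of the walk tends to zero in probability.

*Transport.* At the ends of successive windows, the walk is an Euler scheme for $x'=\nabla h(x)$, with vanishing steps $K_{m,n}$ and vanishing relative errors. By Gronwall's lemma it follows any bounded stretch $x([0,s])\subset\{h<1/2\}$ of the gradient line, and does so in $o(N)$ steps. In cases (b) and (c), a diagonal argument thus provides random indices $n_0$ such that
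$$n_0/N\to0,\qquad Y_{n_0}\to y^*\qquad\text{in probability.}\tag{11}$$

*Barriers.* Let $\Sigma$ be a compact union of components of a level set $\{h=c\}$, with $c<1/2$ and $\nabla h\neq0$ on $\Sigma$. With probability tending to one, the walk cannot pass from the upper side of $\Sigma$ to a fixed distance on the lower side. Indeed, let $m$ be the last index on the upper side before it gets that far. Lemma 3 gives $n>m$ with $h(Y_n)>h(Y_m)$ and a vanishing displacement in between. This contradicts the choice of $m$.

Applied to small level spheres around $y^*$, this and (11) prove **(c)**. Applied to the levels $\{u=-\varepsilon\}$, it gives in cases (a) and (b)
$$\max_{n_0\le n\le TN}(U_n)_-\to0\qquad\text{in probability},\tag{12}$$
where $n_0=0$ in case (a).

### 3.3. Limit points in $\overline D$

Consider, for each $N$, a solution of (6) for $n>n_0$, with a deterministic function $\gamma=\gamma^N$. We set $Y_n=Y_{n_0}$ and $K_n=0$ for $n\le n_0$. We call this family *admissible from* $y\in\overline D$ if:

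- $n_0/N\to0$ and $Y_{n_0}\to y$ in probability, and (12) holds;
- $\sup\gamma^N(u)=o(N)$, and for each $\varepsilon>0$ the function $\gamma^N$ vanishes on $[\varepsilon,\infty)$ for large $N$.

The index $N$ is allowed to run through a subsequence.

Let $\chi\in(0,1/4]$ be the constant of Lemma 7 in the Appendix. From now on we use Section 3.1 with
$$\frac12-\frac\chi8<\alpha<\alpha+\eta=H_0<H_1<\frac12.\tag{13}$$
Thus $\Lambda=1$ and $\alpha>2/5$.

The walk is a deterministic function of $(W^N,n_0,Y_{n_0})$. Along a subsequence, Skorokhod's representation therefore lets us assume that $(W^N,M_N)$ converges almost surely, and that the convergences in the definition of admissibility are almost sure. We can do this for two families at once. We then argue path by path, so constants and further subsequences may depend on the path.

**Lemma 4.** *The sequence $(Y^N,K^N)$ is relatively compact in $C([0,T])$. Every limit point $(Y,K)$ is $\alpha$-Hölder. It satisfies $U=u(Y)\ge0$, $K$ is nondecreasing, and $dK=g(U)\,dt$ on $\{U>0\}$.*

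**Proof.** Fix a small $r>0$ and put $\varepsilon=r^\alpha$. We claim that, for large $N$,
$$K_{m,n}\le C_2\varepsilon\qquad\text{whenever } m\ge n_0 \text{ and } n-m\le rN,$$
with $C_2$ independent of $r$.

Suppose not. The steps of $K$ tend to zero, so after shortening the window we have $C_2\varepsilon<K_{m,n}\le2C_2\varepsilon$. The steps made from $\{U>\varepsilon\}$ contribute at most $r(g(\varepsilon)+1)\le C_1\varepsilon$, because $\alpha<1/2$. If $C_2>C_1+1$, there is thus a last $j\in[m,n)$ with $U_j\le\varepsilon$, and $K_{m,j}\ge(C_2-C_1-1)\varepsilon$.

By (12), $U\ge-\varepsilon$ on the window. Also $|Y_j-Y_m|\le CC_2\varepsilon$, so $|\nabla h(Y_m)|\ge c$ if $r$ is small. Now (10) gives
$$2\varepsilon\ge U_j-U_m\ge c^2(C_2-C_1-1)\varepsilon-C\varepsilon-CC_2^2\varepsilon^2.$$
This is false if $C_2$ is chosen large and then $r$ small, and the claim follows.

The claim and (9) give compactness and the Hölder bound. The remaining assertions follow from (12) and Lemma 1. $\square$

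Passing to the limit in (9), we get for small $t-s$
$$Y_{s,t}=W_{s,t}(h(Y_s))+K_{s,t}\nabla h(Y_s)+O((t-s)^{2\alpha}).\tag{14}$$
Do the same in (10), and drop the nonnegative terms $U_s$ and $|\nabla h|^2K_{s,t}$. Since $|W_{s,t}(h(Y_s))-B_{s,t}|\le C(t-s)^\alpha U_s$ and $Y$ is $\alpha$-Hölder, we obtain
$$\nabla h(Y_t)\cdot B_{s,t}\le C\big(U_t+(t-s)^{2\alpha}\big).\tag{15}$$

**Lemma 5.** *For small $L$, the set $\{t\le T:U_t\le L^{1/2}\}$ can be covered by $CL^{\chi-1}$ intervals of length $L$. In particular $\{U=0\}$ is Lebesgue null, and $dK\ge g(U)\,dt$.*

**Proof.** It suffices to treat dyadic $L$. Suppose that the set meets a grid interval $[t-L,t]$, where $t\in L\mathbb N$ and $L^{1/4}\le t\le T$. Then $U_t\le CL^{2/5}$, and so $|\nabla h(Y_t)|\ge c$. By (15),
$$\nabla h(Y_t)\cdot B_{t-r,t}\le Cr^{4/5}\qquad\text{for }L^{1/2}\le r\le L^{1/4}.$$
For small $L$, the time $t$ is therefore $L$-exposed in the sense of Lemma 7.

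The expected number of $L$-exposed grid points is $O(L^{2\chi-1})$. By Markov's inequality and the Borel–Cantelli lemma, their number is almost surely $O(L^{\chi-1})$. This event depends only on $B$. The grid intervals we have left out number $O(L^{-3/4})$. $\square$

### 3.4. Uniqueness of the limit

**Proposition 1.** *If $Y^N$ and $\widetilde Y^N$ are admissible from the same point and driven by the same noise, then $\sup_{[0,T]}|Y^N-\widetilde Y^N|\to0$ in probability.*

**Proof.** It suffices to show that $Y=\widetilde Y$ for every joint limit point $(Y,K,\widetilde Y,\widetilde K)$.

*Step 1: removing the noise.* By (7), $\varphi_n=\varphi_{0,n}$ is a composition of a bounded number of maps within $1/2$ of the identity in $C^2$. So it has an inverse $\psi_n$, and the first two derivatives of both are bounded. Moreover
$$\|\varphi_n-\varphi_m\|_1+\|\psi_n-\psi_m\|_1\le C\tau^\alpha.$$
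Along a subsequence these maps converge locally in $C^1$, uniformly in time, to mutually inverse maps $\varphi_t$ and $\psi_t$. The limits and their first derivatives are Lipschitz in space and $\alpha$-Hölder in time.

Since $\psi_n\circ G_n=\psi_{n-1}$, (8) gives
$$\psi_n(Y_n)-\psi_{n-1}(Y_{n-1})=D\psi_n(Y_n)\nabla h(Y_{n-1})K_{n-1,n}+O(K_{n-1,n}^2).$$
In the limit,
$$Z_t:=\psi_t(Y_t)=y+\int_0^tp_s\,dK_s,\qquad p_s=D\psi_s(Y_s)\nabla h(Y_s).\tag{16}$$
The same holds with tildes. Put
$$\Delta=Z-\widetilde Z,\qquad q=K-\widetilde K,\qquad\xi=U-\widetilde U.$$
Then $|p-\tilde p|\le C|\Delta|$ and $\xi_t=\mathbf a_t\cdot\Delta_t$, where
$$\mathbf a_t=\int_0^1\nabla(h\circ\varphi_t)(\widetilde Z_t+\lambda\Delta_t)\,d\lambda.$$
Both $p$ and $\mathbf a$ are $\alpha$-Hölder. Since $g$ is nonincreasing, Lemmas 4 and 5 show that
$$dq\le0\ \text{ on }\{\xi>0\},\qquad dq\ge0\ \text{ on }\{\xi<0\}.\tag{17}$$

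Let $[0,t_1]$ be the largest initial interval on which $\Delta=0$, and suppose that $t_1<T$. If $Y_{t_1}\in D$, then near $t_1$ both $Z$ and $\widetilde Z$ solve the same Lipschitz differential equation, a contradiction. So $Y_{t_1}\in\partial D$, and
$$\mathbf a_{t_1}\cdot p_{t_1}=|\nabla h(Y_{t_1})|^2>0.$$
Hence $\mathbf a\cdot p\ge c$ on $J_0=[t_1,t_1+\ell_0]$ for small $\ell_0$. Let $\Delta^*=\sup_{J_0}|\Delta|$. The constants below do not depend on $\ell_0$.

*Step 2: one interval.* For $J=[s,t]\subset J_0$ put
$$O(J)=\sup_{r\in J}|q_{s,r}|,\qquad E(J)=\sup_{r\in J}\Big|\int_s^r(p_z-p_s)\,dq_z\Big|.$$
By (16) and the Hölder bound on $\widetilde K$, for $r\in J$,
$$|\Delta_{s,r}-p_sq_{s,r}|\le E(J)+C\Delta^*|J|^\alpha.\tag{18}$$
Hence the function $x_r=\xi_s+(\mathbf a_s\cdot p_s)q_{s,r}$ satisfies
$$|x_r-\xi_r|\le e:=C\big(E(J)+\Delta^*|J|^\alpha\big).$$
By (17), $x$ is nonincreasing while it is above $e$, and nondecreasing while it is below $-e$.

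Assume by symmetry that $x_s\ge0$. Then for $r\in J$,
$$-e\le x_r\le\max(x_s,e),\qquad|x_t|\le\max(x_r,e).$$
These inequalities imply $|x_r-x_s|\le x_s-|x_t|+2e$. Consequently
$$c\,O(J)\le|\xi_s|-|\xi_t|+C\big(E(J)+\Delta^*|J|^\alpha\big).\tag{19}$$
Since $\xi_{t_1}=0$, (18) and (19) on $J_0$ give
$$\Delta^*\le CE(J_0)+C\ell_0^\alpha\Delta^*.\tag{20}$$

*Step 3: summing over scales.* Let $\mathcal D_j$ be the partition of $J_0$ into intervals of length $\ell_j=2^{-j}\ell_0$. Put
$$O_j=\sum_{J\in\mathcal D_j}O(J),\qquad\Theta=\sum_{j\ge0}\ell_j^\alpha O_j.$$
The sum $\Theta$ is finite because $q$ has bounded variation.

Let $p^{(i)}$ be the step function which agrees with $p$ at the left endpoints of $\mathcal D_i$. Then $p-p^{(j)}=\sum_{i>j}(p^{(i)}-p^{(i-1)})$. The $i$th term is constant on each interval of $\mathcal D_i$ and is bounded by $C\ell_i^\alpha$. Therefore
$$\sum_{J\in\mathcal D_j}E(J)\le C\Theta\qquad\text{for every }j.\tag{21}$$

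Fix $j$ and put $L=\ell_j^{1/4}$. By Lemma 5, cover $\{\min(U,\widetilde U)\le L^{1/2}\}$ by $CL^{\chi-1}$ intervals of length $L$. Outside this cover,
$$|dq|=\frac{\kappa|\xi|}{U\widetilde U}\,dt\le C\Delta^*L^{-1}dt.$$
So the intervals of $\mathcal D_j$ which miss the cover contribute at most $C\Delta^*/L$ to $O_j$.

The other intervals number at most $CL^\chi/\ell_j$, and they form at most $C/L$ runs of consecutive intervals. We sum (19) over them. On each run the terms $|\xi_s|-|\xi_t|$ telescope to at most $C\Delta^*$. Using (21), we obtain
$$O_j\le C\Delta^*\big(\ell_j^{-1/4}+\ell_j^{\alpha-1+\chi/4}\big)+C\Theta.$$
Multiply by $\ell_j^\alpha$ and sum over $j$. All the resulting exponents are positive by (13), so
$$\Theta\le C\Delta^*\big(\ell_0^{\alpha-1/4}+\ell_0^{2\alpha-1+\chi/4}\big)+C\ell_0^\alpha\Theta.$$
Together with (20) and (21), this yields $\Delta^*\le\Delta^*/2$ for small $\ell_0$. Thus $\Delta=0$ on $J_0$, contrary to the definition of $t_1$. $\square$

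### 3.5. End of the proof of Theorem 2

Let $y\in\overline D$, and let $Y^{N,\delta}$ solve (6) with $\gamma=\gamma_\delta$ and $Y_0=y_\delta$. We first show that
$$\lim_{\delta\to0}\limsup_{N\to\infty}\mathbb P\Big(\min_{n\le TN}u(Y_n^{N,\delta})<\delta/2\Big)=0.\tag{22}$$
We work on $\{M_N\le M\}$, with $\delta$ small depending on $M$, and then $N$ large. Suppose that $U$ falls below $\delta/2$. Let $m$ be the last index before the first such time with $U_m\ge3\delta/4$. As the steps are small, $U_m\le7\delta/8$.

While $U\le\delta$, each step of $K$ is at least $\delta^{-4}/N$. While $j-m\le\delta^6N+1$ and $K_{m,j}\le2\delta^2$, (10) gives $|U_j-U_m|\le C\delta^2$, since $6\alpha>2$. Hence $K_{m,n}$ first reaches $\delta^2$ at some $n\le m+\delta^6N+1$, and $U>\delta/2$ up to that index. By (10),
$$U_n-U_m\ge c\delta^2-C\delta^{6\alpha}-C\delta^4>0.$$
This contradicts the choice of $m$. Since $M_N$ is tight, (22) follows.

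Next, for every $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_{N\to\infty}\mathbb P\Big(\sup_{[0,T]}|Y^N-Y^{N,\delta}|>\varepsilon\Big)=0.\tag{23}$$
Otherwise the probability would stay bounded below along some $\delta_i\to0$ and some $N_i$ which can be taken as large as we wish. By (22) we can choose $N_i$ so that $Y^{N_i,\delta_i}$ is admissible from $y$. So is $Y^{N_i}$, by (12). This contradicts Proposition 1.

Outside the event in (22), $Y^{N,\delta}$ coincides with the walk that Theorem 1 associates with (5). So (23) also holds for these walks. For two values of $\delta$, they converge jointly with $W^N$ to the corresponding solutions of (5). It follows that $Y^{y,\delta}$ is Cauchy in probability as $\delta\to0$. Call its limit $Y^y$.

The approximation theorem [6, Theorem 3.2] and (23) now give $(W^N,Y^N)\to(W,Y^y)$. By (12), $Y^y$ stays in $\overline D$. This proves **(a)**.

In case **(b)**, (11) and (12) show that the walk, considered from the index $n_0$, is admissible from $y^*$. By Proposition 1 it is asymptotically equal to the walk started at $y^*$, and (a) applies. $\square$

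## 4. Properties of the limit process

Let $y\in\overline D$ and $Y=Y^y$. Letting $\delta\to0$ in (5) shows that $Y$ solves the Young equation (2) on every compact time interval that it spends in $D$.

By Theorem 2, the results of Section 3.3 apply to $(W,Y)$, with $\alpha$ as close to $1/2$ as we wish. In particular $Y$ spends zero time on $\partial D$. We take $2\alpha>b$. Near a time $t$ with $Y_t\in D$ the function $K$ is Lipschitz, so (14) gives
$$Y_s-Y_t=W(s,h(Y_t))-W(t,h(Y_t))+O(|s-t|^{2\alpha}).\tag{24}$$

We first show that $Y$ is locally self-similar.

**Proposition 2.** *Fix $t>0$. Then $Y_t\in D$ almost surely. As $\varepsilon\to0$,*
$$\Big\{\frac{Y_{t+\varepsilon r}-Y_t}{\varepsilon^{h(Y_t)}}\Big\}_{0\le r\le1}\longrightarrow\{W'(r,h(Y_t))\}_{0\le r\le1}$$
*in distribution in $C([0,1])$, jointly with $Y$. Here $W'$ is an independent copy of $W$.*

**Proof.** If $U_t=0$, then by (15) the time $t$ is $L$-exposed for all small $L$. This has probability zero by Lemma 7.

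The field $W_\varepsilon(r,H)=\varepsilon^{-H}W_{t,t+\varepsilon r}(H)$ has the law of $W$. The covariance of fractional Brownian motion shows that $W_\varepsilon(r,H)$ tends weakly to zero in the Gaussian space spanned by $W(\cdot,H)$, and hence in $L^2$. So $(W_\varepsilon,W)\to(W',W)$ in distribution. As $Y$ is a fixed measurable function of $W$, we also have $(W_\varepsilon,Y)\to(W',Y)$. We conclude with (24). $\square$

The next result says that $Y$ is self-regulating, with no exceptional times.

**Proposition 3.** *Almost surely, for every $t\ge0$, the pointwise Hölder exponent of $Y$ at $t$ equals $h(Y_t)$.*

**Proof.** We first check that almost surely $W(\cdot,H)$ has exponent $H$ at $t$, for all $(t,H)$ simultaneously. For the harmonizable field, results of this kind are in [2]. The lower bound follows from Lemma 2.

For the upper bound, fix a small $\eta>0$ and an integer $k>2/\eta$. Suppose that the exponent exceeds $H+2\eta$ at some $(t,H)$. Since $W$ is Lipschitz in $H$, for every large $j$ there is a point $(t',H')$ of the grid of mesh $2^{-j}$ with the following property: the $k$ consecutive increments of $W(\cdot,H')$ of step $2^{-j}$ starting at $t'$ are all smaller than $2^{-j(H'+\eta)}$. After normalization these increments have a bounded joint density, uniformly in $H'$. So this event has probability $O(2^{2j-\eta kj})$, and the Borel–Cantelli lemma applies.

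By (24), this settles the times at which $Y_t\in D$.

Now let $Y_t\in\partial D$. The exponent is at least $1/2$ by Lemma 4. If it were larger, (15) would give some $\lambda>1/2$ such that $\nabla h(Y_t)\cdot B_{s,s'}\le Cr^\lambda$ for all small $r$ and all $t\le s<s'\le t+r$. Lemma 7(b) excludes this. $\square$

Finally we describe how $Y$ leaves the wall. Let $y\in\partial D$ and $\mathbf n=\nabla h(y)/|\nabla h(y)|$. Let $\mathcal R$ be the nonnegative solution of
$$\mathcal R_t=\mathbf n\cdot B_t+\kappa\int_0^t\frac{ds}{\mathcal R_s},$$
where the last term is replaced by the Skorokhod reflection term if $\kappa=0$. Then $\mathcal R/\sigma$ is a Bessel process [21, Chapter XI] of dimension
$$\mathfrak d=1+2\kappa/\sigma^2.$$

**Proposition 4.** *Almost surely, for every $\lambda<1$, as $t\to0$,*
$$Y_t=y+\mathcal R_t\,\mathbf n+\big(B_t-(\mathbf n\cdot B_t)\mathbf n\big)+O(t^\lambda).$$

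**Proof.** By (14), $Y_t=y+B_t+K_t\nabla h(y)+O(t^{2\alpha})$. Put $\varrho=U/|\nabla h(y)|$ and $K^\circ_t=|\nabla h(y)|(K_t-t)$. Then
$$\varrho_t=\mathbf n\cdot B_t+K^\circ_t+O(t^{2\alpha}).$$
By Lemmas 4 and 5, $dK^\circ\ge\kappa\,dt/\varrho$, with equality on $\{\varrho>0\}$. The process $K'=\mathcal R-\mathbf n\cdot B$ has the same property with respect to $\mathcal R$.

Suppose that $\varrho_t>\mathcal R_t$, and let $s$ be the last time before $t$ at which the two are equal. Then $K^\circ_{s,t}\le K'_{s,t}$, so $\varrho_t-\mathcal R_t\le Ct^{2\alpha}$. The opposite case is symmetric. Thus $K^\circ_t=K'_t+O(t^{2\alpha})$, and the result follows. $\square$

## 5. Examples

We give a criterion in terms of the asymptotic covariance $R$ of [7]. We describe one coordinate and omit its superscript.

Let $\{\epsilon_j\}$ be i.i.d. centered variables with variance one and finite moments of all orders. Let $\mathcal U$ be a small complex neighborhood of $I$, symmetric under conjugation. Consider a stationary field
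$$X_n(H)=\sum_jc_{n,j}(H)\epsilon_j,$$
where $H\mapsto c_n(H)$ is holomorphic from $\mathcal U$ to $\ell^2$, and is real and nonzero on $I$. We assume that the $\epsilon_j$ are Gaussian, or that $c_{n,j}$ depends only on $n-j$.

**Proposition 5.** *Suppose that the covariances of $W^N$ converge to those of a field $W$ with $\mathbb E[W(1,H)^2]>0$. Suppose also that, uniformly for parameters in $\mathcal U$ and for $n,k\ge1$,*
$$\mathbb E|S_n(H)|^2\le Cn^{2\,\mathrm{Re}\,H},\qquad k^{2-H_1-H_2}\,\mathbb E[X_k(H_1)X_0(H_2)]=R(H_1,H_2)+O(1/k).\tag{25}$$
*Put $A(H)=(\partial_1R-\partial_2R)(H,H)$. If $A(1/2)\ge0$, then Assumptions* (i)–(iv) *hold.*

**Proof.** For (i), only the non-Gaussian case needs an argument, and we use Ibragimov's [16]. Let $s_j$ be the coefficient of $\epsilon_j$ in $S_n(H)$. The sequence $(s_{j+1}-s_j)_j$ is bounded in $\ell^2$. So $\max_js_j^2\le C\|s\|_{\ell^2}=o(n^{2H})$, and Lindeberg's theorem applies.

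Assumption (iv) follows from (25) and Cauchy's estimates, because $\partial_1-\partial_2$ annihilates functions of $H_1+H_2$.

By Whittle's inequalities [23], the $L^p$ norm of a linear or centered quadratic form in the $\epsilon_j$ is at most $C_p$ times the $\ell^2$ norm of its coefficients. With (25) and Cauchy's estimates, this gives (ii).

For (iii), each entry of $P_n$ is a quadratic or bilinear form with kernel $\sum_{i<j}c_j(H_1)\otimes c_i(H_2)$. For each pair $i<j$ there is exactly one dyadic block which has $i$ in its left half and $j$ in its right half. Consider the blocks of length $2\ell$, where $\ell<n$, intersected with $[1,n]$. By (25), the sums of $c_i(H)$ over corresponding halves of two blocks $k$ places apart have inner product
$$O\big(\ell^{2\,\mathrm{Re}\,H}(1+k)^{2\,\mathrm{Re}\,H-2}\big).$$
Put $z=\mathrm{Re}(H_1+H_2)$, which is bounded away from $2$. The part of the kernel coming from these blocks has squared norm at most
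$$C\ell^{2z}\,\frac n\ell\sum_{k\le n/\ell}(1+k)^{2z-4}\le C\ell^{2z}(n/\ell)^{\max(1,z)}.$$
Summing the square roots over dyadic $\ell$ gives $\|P_n-\mathbb EP_n\|_{L^p}\le Cn^{\max(z,3/5)}$. Cauchy's estimates on discs of radius at most $1/30$ then give (iii). $\square$

### 5.1. Fractional white noise model

As in [7, Section 6.1], let $X_n(H)=W(n,H)-W(n-1,H)$, where
$$W(t,H)=\frac1{C(H)}\int_{\mathbb R}\frac{e^{-itx}-1}{|x|^{H+1/2}}\,\widehat B(dx),\qquad C(H)^2=\frac{\pi}{H\Gamma(2H)\sin\pi H},$$
and $\widehat B$ is the Fourier transform of a real white noise. With $z=H_1+H_2$,
$$\mathbb E[X_k(H_1)X_0(H_2)]=\frac{C(z/2)^2}{2C(H_1)C(H_2)}\big((k+1)^z+(k-1)^z-2k^z\big).$$
Self-similarity and Taylor's formula give the hypotheses of Proposition 5. The function $R$ is symmetric, so $A=0$ and $\mathfrak d=1$. The limit process leaves the wall like a reflected Brownian motion.

### 5.2. Fractional ARIMA model

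Let $\mathsf L$ be the lag operator. Let $\Psi$ be a real rational function with no pole in the closed unit disc and with $\Psi(1)\ne0$. Put
$$X_n(H)=\Psi(\mathsf L)(1-\mathsf L)^{1/2-H}\epsilon_n,$$
where the innovations need not be Gaussian.

The transfer function at frequency $x$ is $O(|x|^{1/2-\mathrm{Re}\,H})$, which gives the first bound in (25). Rescaling the frequency by $N$ and using dominated convergence, we find that the covariances of $W^N$ converge to those of
$$W(t,H)=\frac{\Psi(1)}{\Gamma(H+1/2)}\int_{\mathbb R}\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\,dB^0_s,$$
where $B^0$ is a standard Brownian motion.

If $\Psi=1$, Gauss's hypergeometric summation formula gives
$$\mathbb E[X_k(H_1)X_0(H_2)]=R(H_1,H_2)\frac{\Gamma(k+H_1-1/2)}{\Gamma(k+3/2-H_2)},$$
$$R(H_1,H_2)=\frac1\pi\sin\big(\pi(H_1-\tfrac12)\big)\,\Gamma(2-H_1-H_2).$$
This is the function $R$ of [7, Section 6.2]. Stirling's formula gives the second part of (25). A general $\Psi$ convolves the covariance with an exponentially decreasing sequence. This preserves (25) and multiplies $R$ by $\Psi(1)^2$. Hence
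$$A(H)=\Psi(1)^2\sin(\pi H)\,\Gamma(2-2H),\qquad\kappa=\frac{\Psi(1)^2}4=\frac{\sigma^2}4.$$
Theorem 2 applies, and $\mathfrak d=3/2$ whatever the filter and the law of the innovations. By (5), the limit is adapted to the filtration of the driving Brownian motion. It is thus a causal self-regulating process.

The condition $\kappa\ge0$ was used to make $K$ nondecreasing and $g$ nonincreasing. Noises with $\kappa<0$, such as the time reversal of the present model, are not covered by Theorem 2.

## Appendix. Two technical lemmas

The first lemma is a discrete version of the estimates of [3, 8].

**Lemma 6.** *Let $\alpha>1/3$, $\lambda>0$ and $\omega=\omega(n-m)=\lambda(n-m)^\alpha$. Let $V_{m,n}$ and $\mathbf V_{m,n}$ be vector fields on $\mathbb R^d$ with $\|V_{m,n}\|_4\le\omega$ and $\|\mathbf V_{m,n}\|_3\le\omega^2$, such that*
$$V_{m,n}=V_{m,k}+V_{k,n},\qquad\mathbf V_{m,n}=\mathbf V_{m,k}+\mathbf V_{k,n}+DV_{k,n}V_{m,k}.$$
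*Put $\mu_{m,n}=\mathrm{id}+V_{m,n}+\mathbf V_{m,n}$ and $\varphi_{m,n}=\mu_{n-1,n}\circ\dots\circ\mu_{m,m+1}$. There are $c_*,C_*>0$, depending only on $\alpha$ and $d$, such that*
$$\|\varphi_{m,n}-\mu_{m,n}\|_2\le C_*\omega^3\qquad\text{whenever }\omega\le c_*.$$

**Proof.** We argue by induction on $n-m$, with $c_*\le1/4$ and $C_*c_*\le1$. The case $n-m=1$ is trivial. Write $e_{m,n}=\varphi_{m,n}-\mu_{m,n}$, and let $k=\lfloor(m+n)/2\rfloor$. Then
$$e_{m,n}=e_{k,n}\circ\varphi_{m,k}+\big(\mu_{k,n}\circ\varphi_{m,k}-\mu_{k,n}\circ\mu_{m,k}\big)+\big(\mu_{k,n}\circ\mu_{m,k}-\mu_{m,n}\big).$$
By induction $\|\varphi_{m,k}-\mathrm{id}\|_2\le2\omega$, and we also have $\|\mu_{k,n}-\mathrm{id}\|_3\le2\omega$. So the first two terms have total norm at most $(1+C_0\omega)(\|e_{k,n}\|_2+\|e_{m,k}\|_2)$, where $C_0$ depends only on $d$.

The third term equals
$$\big(V_{k,n}\circ\mu_{m,k}-V_{k,n}-DV_{k,n}V_{m,k}\big)+\big(\mathbf V_{k,n}\circ\mu_{m,k}-\mathbf V_{k,n}\big).$$
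By Taylor's formula its norm is at most $C_0\omega^3$.

Each half of $[m,n]$ has at most two thirds of its length. With $\theta=(2/3)^{3\alpha-1}<1$, we therefore get
$$\|e_{m,n}\|_2\le\big((1+C_0c_*)\theta C_*+C_0\big)\omega^3.$$
The induction closes if $C_*=2C_0/(1-\theta)$ and $c_*$ is small enough. $\square$

For $0<L<1$, call a time $t\ge L^{1/4}$ *$L$-exposed* if there is a unit vector $\mathbf n$ such that
$$\mathbf n\cdot B_{t-r,t}\le\sigma\sqrt r\qquad\text{for all }r\in[L^{1/2},L^{1/4}].$$

**Lemma 7.** **(a)** *There is $\chi=\chi(d)\in(0,1/4]$ such that $\mathbb P(t\text{ is $L$-exposed})\le CL^{2\chi}$.*

**(b)** *Let $\lambda>1/2$. Almost surely, for all small $r$, every interval $J\subset[0,T]$ of length $r$ and every unit vector $\mathbf n$, there are $s<s'$ in $J$ with $\mathbf n\cdot B_{s,s'}\ge r^\lambda$.*

**Proof.** Let $\{\mathbf n_i\}$ be a finite $1/2$-net of the unit sphere, and let $\mathcal B_i$ be the unit ball centered at $4\mathbf n_i$. If $|\mathbf n-\mathbf n_i|\le1/2$, then $\mathbf n\cdot x>2$ on $\mathcal B_i$.

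(a) The process $x\mapsto\sigma^{-1}e^{x/2}B_{t-e^{-x},t}$ is a stationary Ornstein–Uhlenbeck process. If $t$ is $L$-exposed, this process avoids one of the balls $\mathcal B_i$ during a given interval of length $\frac14\log(1/L)$. By the spectral gap, the probability of this event decreases exponentially in that length.

(b) Let $1/2<\lambda'<\lambda$. A dyadic interval of length $r$ contains $\lfloor r^{1-2\lambda'}\rfloor$ disjoint intervals of length $r^{2\lambda'}$. The corresponding increments are independent, and each lies in $\sigma r^{\lambda'}\mathcal B_i$ with probability at least $c$. By the Borel–Cantelli lemma, every short enough dyadic interval contains such an increment for every $i$. Since $J$ contains a dyadic interval of length at least $r/4$, the assertion follows. $\square$
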